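# Pieri and branching rules for irreducible representations of $GL(m|n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L(\lambda)$ be an irreducible highest weight supermodule for $GL(m|n)$, relative to any Borel subgroup, in characteristic $p\neq 2$. Let $V$ be the natural supermodule. We determine the socle and cosocle of $L(\lambda)\otimes S^kV$ and $L(\lambda)\otimes\Lambda^kV$ for every $k$ when $p=0$, and for every $k<p$ otherwise. For larger $k$ the rule holds in each linkage class in which the added residues do not exhaust $\mathbb Z/p\mathbb Z$. The answer is given by explicit operators indexed by segments of residues; those of length one are the crystal operators. We deduce branching rules beyond the first level, and a modular Pieri rule for the symmetric groups.

## 1. Introduction

In 1995 Kleshchev [K1] obtained a modular version of the branching rule from $GL(n)$ to $GL(n-1)$. The restriction of an irreducible module is a direct sum of *levels*, indexed by $k\geq0$, and he found the socle of the first level. Brundan and Kleshchev [BK1, BK2] related the $k$th level to tensor products with the $k$th symmetric power of the natural module $V$. Kujawa [Ku] carried the case $k=1$ over to $GL(m|n)$. He showed that, for any Borel subgroup and any highest weight, the socle of $L(\lambda)\otimes V$ is described by the edges of a crystal graph.

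Much less is known for $k>1$, even for $GL(n)$. Brundan, Kleshchev and Suprunenko [BKS] determined when the restriction is semisimple, and decomposed it in that case. Shchigolev [S] constructed some primitive vectors in higher levels. We know of no earlier rule for the socle of a higher level of an arbitrary irreducible module in positive characteristic. Iterating the first level rule does not suffice: a constituent of the socle of $L(\lambda)\otimes S^2V$ need not be joined to $\lambda$ by a path of length two in the crystal (Example 2.2).

In this article we define an operator $\tilde f_B$ on weights for each segment $B=[a,b]$ of residues. Our main result (Theorem 2.3) says that the socle of $L(\lambda)\otimes S^kV$ is obtained by applying ordered products of these operators to $\lambda$. For a given weight $\mu$, only one product has to be tested. Theorem 2.4 converts this into a branching rule.

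In characteristic zero these rules are complete, for finite and infinite dimensional irreducibles of any integral highest weight. In characteristic $p$ they cover all levels $k<p$, and every linkage class of a higher level in which some residue is not added. They give the socle of the tensor product of any irreducible $GL(n)$-module with any fundamental module when $n<2p$. We do not obtain a general rule for the classes in which all $p$ residues are added.

The closest earlier result concerns complex representations of $p$-adic general linear groups. Chan [C] proved that the simple quotients of a Bernstein–Zelevinsky derivative are obtained by sequences of segment derivatives, and the form of our theorem is modelled on his. Socles of products with a segment were computed in that setting by Lapid and Mínguez [LM]. For $\mathfrak{gl}(n,\mathbb C)$ the two settings are linked by the functors of [AS, CW]. Our proof does not use these results.

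Section 3 uses the action of the degenerate affine Hecke algebra, as in [AS], to attach a multisegment to a homomorphism. Section 4 shows that the homomorphism factors through one irreducible supermodule for each segment. That argument adapts the $R$-matrix method of Kang, Kashiwara, Kim and Oh [KKKO], and it takes the place of calculations with lowering operators. Sections 5 and 6 complete the proofs.

## 2. Preliminaries and Main Results

### 2.1. Highest Weight Theory

Let $\Bbbk$ be an algebraically closed field of characteristic $p\neq2$. Congruences are taken modulo $p$. When $p=0$ they are equalities, and conditions such as $\ell<p$ are vacuous.

Put $N=m+n$. Fix a homogeneous basis $v_1,\dots,v_N$ of a superspace $V$ of dimension $m|n$, with parities in any order, and put $\sigma_t=(-1)^{\bar v_t}$. Let $G=GL(V)$. Write $T$ for the diagonal torus, $X(T)=\bigoplus_t\mathbb Z\varepsilon_t$ for its character group, $U^\pm$ for the upper and lower unitriangular subgroups, and $e_{st}$ for the matrix units.

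We work in the category $\mathcal O_p$ of [Ku]. It consists of the $\operatorname{Dist}(G)$-supermodules that are sums of finite dimensional weight spaces, with weights bounded above by finitely many weights. The irreducible $L(\lambda)$ has highest weight vector $v_\lambda$, and it is the socle of the co-Verma supermodule $W(\lambda)$. We give the $\nu$-weight space the parity $\sum_t\nu_t\bar v_t$, so that all homomorphisms are even. We write $\operatorname{Hom}_G$ for $\operatorname{Hom}_{\operatorname{Dist}(G)}$. Tensor factors are always permuted with the usual signs.

Let $S^kV$ and $\Gamma^kV$ be the coinvariants and invariants of the symmetric group $\Sigma_k$ on $V^{\otimes k}$. Contravariant duality interchanges them and fixes each $L(\lambda)$. Reversing the parity of $V$ leaves $G$ unchanged, negates every $\sigma_t$, and interchanges $S^kV$ and $\Lambda^kV$. It is therefore enough to treat symmetric powers.

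### 2.2. Words and Multisegments

For $\lambda=\sum_t\lambda_t\varepsilon_t$ define

$$c_t=c_t(\lambda)=\sigma_t\lambda_t-\sum_{s<t}\sigma_s .$$

Write $\lambda\subseteq\mu$ if $\mu-\lambda=\sum_tk_t\varepsilon_t$ with all $k_t\geq0$, and put $|\mu/\lambda|=\sum_tk_t$. The *word* $\mathbf w(\mu/\lambda)$ is the concatenation, for $t=1,\dots,N$, of the sequences

$$c_t,\quad c_t+\sigma_t,\quad\dots,\quad c_t+(k_t-1)\sigma_t \pmod p .$$

For fixed $\lambda$, its multiset of letters depends only on the linkage class $\operatorname{wt}(\mu)$ of [Ku].

A *window* is a set $I$ of $p-1$ consecutive integers, or $I=\mathbb Z$ if $p=0$. We say that $\mu/\lambda$ is *supported in* $I$ if all its letters are represented in $I$, and we then regard the letters as elements of $I$. Such a window always exists when $|\mu/\lambda|<p$.

A *segment* is a nonempty interval of integers $[a,b]$, and $[a]$ means $[a,a]$. A *multisegment* $\mathfrak m$ is a finite multiset of segments. We list its members $B_i=[a_i,b_i]$ so that $b_1\leq\dots\leq b_q$, with longer segments first among those having the same end.

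A word $\mathbf w$ in $I$ determines a multisegment $\mathfrak m(\mathbf w)$ as follows. Start with no segments and read $\mathbf w$ from left to right. Append each letter $j$ to a longest segment ending in $j-1$. If there is none, start a new segment $[j]$. Put $\mathfrak m(\mu/\lambda)=\mathfrak m(\mathbf w(\mu/\lambda))$.

### 2.3. Segment Operators

Fix $\lambda$ and a segment $B=[a,b]$ of length $\ell<p$. For $j\in\mathbb Z$ and $1\leq t\leq N$ let

$$h_j(t)=\#\{s\leq t: c_s\equiv j\}-\#\{s<t: c_s-\sigma_s\equiv j\}.$$

A *path* is a sequence $\mathbf t=(t_1\leq\dots\leq t_\ell)$ in $\{1,\dots,N\}$ in which no index $t$ with $\sigma_t=-1$ is repeated. Its *score* is

$$h_a(t_1)+h_{a+1}(t_2)+\dots+h_b(t_\ell).$$

The entrywise minimum and maximum of two paths are paths, and their scores have the same sum as the original two. So, if paths exist, there is an entrywise least path $\mathbf t$ of maximal score. Put

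$$\lambda^B=\lambda+\varepsilon_{t_1}+\dots+\varepsilon_{t_\ell}.$$

**Definition 2.1.** Let $\tilde f_B(\lambda)=\lambda^B$ if paths exist and $\mathbf w(\lambda^B/\lambda)\equiv(a,a+1,\dots,b)$. Otherwise let $\tilde f_B(\lambda)=\varnothing$. Put $\tilde f_B(\varnothing)=\varnothing$ and $\tilde f_{\mathfrak m}=\tilde f_{B_q}\cdots\tilde f_{B_1}$.

For $\ell=1$ this is the signature rule: $\tilde f_{[j]}$ is the operator $\tilde f^*_{j+m-n}$ of [Ku].

**Example 2.2.** Let $p=3$, $G=GL(4)$ and $\lambda=(3,3,1,0)$. Then $(c_1,\dots,c_4)\equiv(0,2,2,0)$, so

$$h_0=(1,1,1,2),\qquad h_1=(0,0,-1,-2).$$

For $B=[0,1]$ the maximal score is $1$, and the least path attaining it is $(1,1)$. Hence $\tilde f_{[0,1]}(\lambda)=(5,3,1,0)$. On the other hand, $\tilde f_{[1]}\tilde f_{[0]}(\lambda)=\tilde f_{[0]}\tilde f_{[1]}(\lambda)=\varnothing$.

### 2.4. Main Results

**Theorem 2.3.** *The socle and cosocle of $L(\lambda)\otimes S^kV$ are multiplicity free. Each of their constituents $L(\mu)$ satisfies $\lambda\subseteq\mu$ and $|\mu/\lambda|=k$. Suppose $\mu$ satisfies these two conditions and $\mu/\lambda$ is supported in a window $I$. Then the following are equivalent:*

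1. *$L(\mu)$ is a submodule of $L(\lambda)\otimes S^kV$;*
2. *$L(\mu)$ is a quotient of $L(\lambda)\otimes S^kV$;*
3. *$\mu=\tilde f_{\mathfrak m}(\lambda)$ for some multisegment $\mathfrak m$ in $I$;*
4. *$\mu=\tilde f_{\mathfrak m}(\lambda)$ for $\mathfrak m=\mathfrak m(\mu/\lambda)$.*

Let $G'=GL(\langle v_1,\dots,v_{N-1}\rangle)$, and denote its irreducibles by $L'(\lambda')$. After reversing all parities if necessary, we may assume that $v_N$ is even. The $k$th level of $L(\mu)$ is the sum of the weight spaces $L(\mu)_\nu$ with $\nu_N=\mu_N+k$.

**Theorem 2.4.** *Assume $v_N$ is even. Let $\lambda'$ be a weight of $G'$, and put $\lambda=\lambda'+\mu_N\varepsilon_N$. Then $\operatorname{Hom}_{G'}(L'(\lambda'),L(\mu))$ has dimension at most one, and it vanishes unless $\lambda\subseteq\mu$. If $\mu/\lambda$ is supported in a window, it is nonzero if and only if $\mu=\tilde f_{\mathfrak m(\mu/\lambda)}(\lambda)$.*

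Such a homomorphism has its image in level $|\mu/\lambda|$. So the theorem gives the whole socle of the restriction when $p=0$, and the socle of each level $k<p$ when $p>0$.

## 3. The Degenerate Affine Hecke Algebra

### 3.1. Products of Segments

The algebra $H_k$ is generated by $\Bbbk\Sigma_k$ and commuting elements $x_1,\dots,x_k$. With $s_r=(r\ r+1)$, the relations are

$$x_{r+1}=s_rx_rs_r+s_r,\qquad s_rx_{r'}=x_{r'}s_r\quad(r'\neq r,r+1).$$

Symmetric polynomials in the $x_r$ are central. We use the antiautomorphism fixing the generators to define duals and to regard right modules as left modules. The induction product $\circ$ is exact and associative. For finite dimensional modules, $(M\circ M')^*\cong M'^*\circ M^*$, and irreducible modules are self-dual [K2, §§3.7, 5.3].

A segment $[a,b]$ of length $\ell$ also denotes the one dimensional $H_\ell$-module on which $s_r=1$ and $x_r=a+r-1$. Let $B_1,\dots,B_q$ be segments in a window $I$, of lengths $\ell_1,\dots,\ell_q$, and put $k=\sum_i\ell_i$. The module

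$$\mathcal M=B_1\circ\dots\circ B_q$$

has a basis consisting of the sequences $\mathbf i=(i_1,\dots,i_k)$ in which each $i$ occurs $\ell_i$ times. The group $\Sigma_k$ permutes this basis, and the weakly increasing sequence is the canonical generator. The sum $\xi$ of the basis vectors spans the $\Sigma_k$-invariants.

The next lemma is an analogue of a theorem of Jacquet and Shalika [JS]. Its proof follows the pattern of the induction in [GP].

**Lemma 3.1.** *The vector $\xi$ generates $\mathcal M$ if either*

*(a) $a_i-1\notin B_j$ for all $i<j$, or*

*(b) $b_j+1\notin B_i$ for all $i<j$.*

*Proof.* The automorphism $s_r\mapsto s_{k-r}$, $x_r\mapsto-x_{k+1-r}$ reverses products and sends $[a,b]$ to $[-b,-a]$. So we may assume (a). Since the segments lie in a window, (a) also holds modulo $p$.

Put $y_r=x_r-\sum_{r'<r}(r'\ r)$. Then $wy_rw^{-1}=y_{w(r)}$ for $w\in\Sigma_k$. The formula

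$$y_r\mathbf i=a_{i_r}\mathbf i-\sum_{r':\ i_{r'}<i_r}(r\ r')\,\mathbf i \tag{3.1}$$

holds on the canonical generator, and hence on every basis vector. Let $\xi_j$ be the sum of the basis vectors with $i_k=j$. By (3.1),

$$x_k\xi_i=b_i\xi_i+\ell_i\sum_{j>i}\xi_j .$$

Write $(u-x_k)^{-1}\xi=\sum_j\eta_j\xi_j$. Then $(u-b_j)\eta_j=1+\sum_{i<j}\ell_i\eta_i$, so

$$\eta_j=\frac1{u-b_j}\prod_{i<j}\frac{u-a_i+1}{u-b_i}.$$

Multiply $(u-x_k)^{-1}\xi$ by $\prod_{i<j}(u-b_i)$, expand at infinity, and take the coefficient of $u^{-1}$. This gives

$$\prod_{i<j}(x_k-b_i)\,\xi\ \in\ \prod_{i<j}(b_j-a_i+1)\,\xi_j+\sum_{j'>j}\Bbbk\xi_{j'} .$$

The coefficient of $\xi_j$ is nonzero by (a). Thus $H_k\xi$ contains every $\xi_j$.

By (3.1), the span $\mathcal M_j$ of the basis vectors with $i_k\geq j$ is an $H_{k-1}$-submodule. The quotient $\mathcal M_j/\mathcal M_{j+1}$ is the product obtained by deleting $b_j$ from $B_j$, an empty segment being omitted. This product satisfies (a), and its invariant vector is the image of $\xi_j$. Induction on $k$ completes the proof. ∎

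**Lemma 3.2.** *Let $B=[a,b]$ and $B'$ be segments in $I$ with $a-1,\,b+1\notin B'$. Then $B\circ B'\cong B'\circ B$.*

*Proof.* Let $\ell,\ell'$ be the lengths. By Lemma 3.1, the modules $\mathcal M=B\circ B'$ and $\mathcal M^*\cong B'\circ B$ are generated by their invariant vectors $\xi$ and $\xi^*$. Here $\xi^*$ is the functional that sums coordinates. A nonzero submodule of $\mathcal M$ therefore contains a vector $v$ with $\xi^*(v)\neq0$. It then contains

$$\sum_{w\in\Sigma_{\ell+\ell'}}wv=\ell!\,\ell'!\,\xi^*(v)\,\xi\neq0 .$$

So $\mathcal M$ is irreducible, and hence self-dual. ∎

For a multisegment $\mathfrak m$ in $I$, let $\mathcal M(\mathfrak m)$ be the product of its segments in the order of Section 2.2. By Lemma 3.1(b), it is generated by its invariant vector. For a word $\mathbf w=(w_1,\dots,w_k)$ put

$$J(\mathbf w)=[w_k]\circ\dots\circ[w_1].$$

As a $\Sigma_k$-module this is the regular module, so its invariants form a line.

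**Lemma 3.3.** *If $\mathbf w$ is a word in $I$, then the invariant line of $J(\mathbf w)$ generates a submodule isomorphic to $\mathcal M(\mathfrak m(\mathbf w))$.*

*Proof.* It suffices to embed $\mathcal M(\mathfrak m(\mathbf w))$ in $J(\mathbf w)$. By induction, it suffices to embed $\mathcal M(\mathfrak m')$ in $[j]\circ\mathcal M(\mathfrak m)$ when $\mathfrak m'$ arises from $\mathfrak m$ by reading the letter $j$.

Use Lemma 3.2 to move $[j]$ past all segments with end less than $j-1$. If some segment ends in $j-1$, the next factor is a longest such segment $[a,j-1]$. Dualizing the surjection $[a,j-1]\circ[j]\to[a,j]$ gives an embedding

$$[a,j]\hookrightarrow[j]\circ[a,j-1].$$

If no segment ends in $j-1$, keep the factor $[j]$.

It remains to move the new segment to its place in the order. It must pass the remaining segments ending in $j-1$, which it contains, and the longer segments ending in $j$, which contain it. Lemma 3.2 permits each of these moves. ∎

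### 3.2. Hom-spaces

We first record some standard facts.

**Lemma 3.4.** *Let $A=L(\lambda)$, and let $X$ be a finite dimensional supermodule.*

1. *$A\otimes X=\operatorname{Dist}(U^-)(v_\lambda\otimes X)$.*
2. *A nonzero homomorphism $A\otimes X\to W(\mu)$ is nonzero on $v_\lambda\otimes X_{\mu-\lambda}$.*
3. *A nonzero primitive vector in $A\otimes X$ has a nonzero component in $v_\lambda\otimes X$.*
4. *If $\phi:A\otimes X\to M$ is a nonzero homomorphism, then the associated map $A\to\operatorname{Hom}_\Bbbk(X,M)$ is injective.*

*Proof.* Part (1) follows from the tensor identity for Verma supermodules. In (2), the image contains the highest weight space of $W(\mu)$, so (1) applies. For (3), write the vector as $\sum_i y_i\otimes z_i$ with the $z_i$ in a weight basis of $X$. Choose $z_i$ of minimal weight subject to $y_i\neq0$. Then $y_i$ is primitive, so it is a multiple of $v_\lambda$. Part (4) holds because $A$ is irreducible. ∎

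The invariant tensor

$$\Omega=\sum_{s,t}\sigma_s\,e_{ts}\otimes e_{st}$$

defines a natural endomorphism of $M\otimes V$. On $V\otimes V$ it is the flip. Number the factors of $M\otimes V^{\otimes k}$ from $0$ to $k$. Then $H_k$ acts on this supermodule, with $\Sigma_k$ permuting the copies of $V$ and $x_r=\sum_{0\leq r'<r}\Omega_{r'r}$. By composition, $H_k$ acts on $\operatorname{Hom}_G(M\otimes V^{\otimes k},M')$.

Suppose $y\in M$ has weight $\nu$ and $e_{ts}y=0$ for all $s>t$. Writing $e_{ts}\otimes1$ as the diagonal action of $e_{ts}$ minus $1\otimes e_{ts}$, we obtain

$$\Omega(y\otimes v_t)=c_t(\nu)\,y\otimes v_t+\sum_{s<t}\sigma_s\,e_{ts}\cdot\big((1\otimes e_{st})(y\otimes v_t)\big). \tag{3.2}$$

The following is the super version of a calculation in [AS].

**Lemma 3.5.** *Let $\lambda\subseteq\mu$, $k=|\mu/\lambda|$ and $\mathbf w=\mathbf w(\mu/\lambda)$. Then the $H_k$-module $\operatorname{Hom}_G(L(\lambda)\otimes V^{\otimes k},W(\mu))$ embeds in $J(\mathbf w)$.*

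*Proof.* Let $y=v_\lambda\otimes v_{t_1}\otimes\dots\otimes v_{t_k}$ be the tensor of weight $\mu$ with $t_1\leq\dots\leq t_k$. Formula (3.2) computes $x_ry$. For $s<t_r$, the element $e_{t_rs}$ kills all later tensor factors. Hence $x_ry-w_ry$ is a sum of lowering operators applied to vectors of weight greater than $\mu$. So $\pi(x_ry)=w_r\pi(y)$ for every homomorphism $\pi$ to $W(\mu)$.

Consequently $(\pi,h\otimes1)\mapsto\pi(hy)\in W(\mu)_\mu=\Bbbk$ defines an $H_k$-homomorphism from the Hom-space to

$$([w_1]\circ\dots\circ[w_k])^*\cong J(\mathbf w).$$

The $\Sigma_k$-orbit of $y$ spans $v_\lambda\otimes(V^{\otimes k})_{\mu-\lambda}$. The map is therefore injective by Lemma 3.4(2). ∎

Given segments $B_1,\dots,B_q$ of lengths $\ell_i<p$, divide $\{1,\dots,k\}$ into consecutive blocks of those lengths. We say that $\pi:M\otimes V^{\otimes k}\to M'$ has *type* $(B_1,\dots,B_q)$ if it is invariant under the Young subgroup of these blocks, and $\pi x_r=a_i\pi$ whenever $r$ is the first position of block $i$.

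By Frobenius reciprocity, such maps correspond to $H_k$-homomorphisms

$$B_1\circ\dots\circ B_q\to\operatorname{Hom}_G(M\otimes V^{\otimes k},M').$$

We call $\pi$ *faithful* if the corresponding homomorphism is injective. Equivalently, $\pi g\neq0$ for every nonzero $g\in\mathsf e\,\Bbbk\Sigma_k$, where $\mathsf e$ is the averaging idempotent of the Young subgroup. When $q=1$, every nonzero map of the given type is faithful.

## 4. Resolvents

Throughout this section $B=[a,b]$ is a segment of length $\ell<p$, and $\mathsf e_\ell$ is the averaging idempotent of $\Sigma_\ell$. We put $Y=\mathsf e_\ell V^{\otimes\ell}\cong S^\ell V$ and assume $Y\neq0$. The vectors

$$y_{\mathbf t}=\mathsf e_\ell(v_{t_1}\otimes\dots\otimes v_{t_\ell}),$$

indexed by paths, form a basis of $Y$ and have distinct weights.

### 4.1. Some Central Elements

Let $M\in\mathcal O_p$ be finitely generated. Let $C_M(u)$ be the restriction to $M\otimes Y$ of the central polynomial

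$$\prod_{r=1}^{\ell}(u+\ell-1-x_r)\in H_\ell[u].$$

It is monic, and its coefficients lie in the finite dimensional algebra $\operatorname{End}_G(M\otimes Y)$. So it has an inverse $Z_M(u)$ that is rational in $u$. By the *leading coefficient* of a nonzero rational function we mean the first nonzero coefficient of its Laurent expansion at $u=a$.

The next lemma is a case of the fusion procedure for the Yangian; see [M].

**Lemma 4.1.**

1. *On $M\otimes V^{\otimes\ell}$, put $T_r(u)=u-\Omega_{0r}$ and $D_M(u)=T_1(u)T_2(u+1)\cdots T_\ell(u+\ell-1)$. Then $\mathsf e_\ell D_M(u)=C_M(u)\mathsf e_\ell$.*
2. *$C_Y(0)=(-1)^\ell\,\ell!\,P$, where $P$ is the flip of $Y\otimes Y$.*

*Proof.* (1) Suppose an operator $\phi$ satisfies $\phi w=\phi$ for all $w\in\Sigma_r$. Then

$$\phi\,(u+\ell-1-x_r)=\phi\,T_r(u+\ell-r),$$

and this operator is right invariant under $\Sigma_{r-1}$. Start with $\phi=\mathsf e_\ell$ and take $r=\ell,\dots,1$ in turn. We obtain

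$$C_M(u)\mathsf e_\ell=\mathsf e_\ell\,T_\ell(u)\cdots T_1(u+\ell-1).$$

Conjugation by the longest element of $\Sigma_\ell$ gives (1).

(2) Inside $V^{\otimes2\ell}$, the $x_r$ act as the last $\ell$ Jucys–Murphy elements of $\Sigma_{2\ell}$. After multiplication by $\mathsf e_\ell\otimes\mathsf e_\ell$, both sides come from $\mathbb Z[1/\ell!]\Sigma_{2\ell}$. It is enough to compare them in each irreducible module over $\mathbb Q$.

The irreducibles with nonzero $\Sigma_\ell\times\Sigma_\ell$-invariants are labelled by $(2\ell-j,j)$ for $0\leq j\leq\ell$. The invariants form a line, on which $P$ acts by $(-1)^j$. The boxes of $(2\ell-j,j)/(\ell)$ have contents $\ell,\dots,2\ell-j-1$ and $-1,\dots,j-2$. So $\prod_r(\ell-1-x_r)$ acts on this line by

$$(-1)^{\ell-j}(\ell-j)!\cdot\ell(\ell-1)\cdots(\ell-j+1)=(-1)^{\ell-j}\ell! .\qquad∎$$

### 4.2. The Leading Coefficient

Write $z_M$ for the leading coefficient of $Z_M(u)$. It is a nonzero $G$-endomorphism of $M\otimes Y$.

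**Lemma 4.2.** *Let $A=L(\lambda)$. Then $\lambda^B$ is a weight of $\operatorname{im}z_A$, and every weight of $\operatorname{im}z_A$ is at most $\lambda^B$.*

*Proof.* For an operator $\phi$ on $A\otimes X$, define $\phi^\circ\in\operatorname{End}_\Bbbk(X)$ by requiring that $v_\lambda\otimes\phi^\circ(x)$ be the component of $\phi(v_\lambda\otimes x)$ in $v_\lambda\otimes X$.

By weights,

$$(u-\Omega)^{-1}(v_\lambda\otimes v_t)\in\omega_t(u)\,v_\lambda\otimes v_t+\sum_{s<t}A\otimes v_s\otimes\Bbbk(u) \tag{4.1}$$

for a rational function $\omega_t$. Apply $(u-\Omega)^{-1}$ to (3.2) with $y=v_\lambda$. It commutes with the diagonal action of $e_{ts}$. Taking the coefficient of $v_\lambda\otimes v_t$ gives $(u-c_t)\omega_t=1+\sum_{s<t}\sigma_s\omega_s$. We obtain the Perelomov–Popov formula

$$\omega_t(u)=\frac1{u-c_t}\prod_{s<t}\frac{u-c_s+\sigma_s}{u-c_s}.$$

The order of its pole at $u=j$ is $h_j(t)$, a zero being counted as a pole of negative order.

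Let $\mathbf t$ be a path, and apply

$$D_A(u)^{-1}=T_\ell(u+\ell-1)^{-1}\cdots T_1(u)^{-1}$$

to $v_\lambda\otimes v_{t_1}\otimes\dots\otimes v_{t_\ell}$. Only rearrangements of $\mathbf t$ can occur in the component along $v_\lambda$. The first copy of $V$ is affected only by $T_1^{-1}$, and the off-diagonal terms of (4.1) would put an index smaller than $t_1$ there. So only the diagonal term contributes. The same argument then applies to the second copy, and so on.

By Lemma 4.1(1) we have $Z_A\mathsf e_\ell=\mathsf e_\ell D_A^{-1}$. Therefore

$$Z_A(u)^\circ\,y_{\mathbf t}=\prod_{r=1}^{\ell}\omega_{t_r}(u+r-1)\;y_{\mathbf t}. \tag{4.2}$$

The order of the pole of this eigenvalue at $u=a$ is the score of $\mathbf t$.

Now let $\nu$ be a maximal weight of $\operatorname{im}z_A$. By Lemma 3.4(1), its weight space is $z_A(v_\lambda\otimes Y_{\nu-\lambda})$. This space consists of primitive vectors, so $z_A^\circ Y_{\nu-\lambda}\neq0$ by Lemma 3.4(3). In particular $z_A^\circ\neq0$. It follows from (4.2) that $z_A^\circ y_{\mathbf t}\neq0$ exactly when $\mathbf t$ has maximal score.

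Thus $\lambda^B$ is a weight of $\operatorname{im}z_A$, and $\nu-\lambda$ is the weight of a path of maximal score. The least such path has the highest weight, so $\nu\leq\lambda^B$. ∎

### 4.3. The Exchange Relation

Let $A$ and $L$ be irreducible, and let $\pi:A\otimes V^{\otimes k}\to L$ be a nonzero map of type $(B_1,\dots,B_q)$. We regard $\pi$ as a map on $A\otimes Y_1\otimes\dots\otimes Y_q$, where $Y_i=S^{\ell_i}V$.

On $A\otimes Y_1\otimes\dots\otimes Y_q\otimes Y$, each of $Z_A$ and $Z_{Y_i}$ acts on the factor named in its subscript together with the last factor. We abbreviate $\pi\otimes1$ to $\pi$.

**Lemma 4.3.** *There is a nonzero $\gamma(u)\in\Bbbk[u]$ such that*

$$Z_L(u)\,\pi=\gamma(u)\,\pi\,Z_A(u)\,Z_{Y_1}(u-a_1)\cdots Z_{Y_q}(u-a_q).$$

*Proof.* First adjoin a single extra copy of $V$, labelled $*$. Put

$$\Theta_i=\sum_{r\in\text{block }i}\Omega_{r*},\qquad \Xi_i=\Omega_{0*}+\Theta_1+\dots+\Theta_i,\qquad R_i=1-\frac{\Theta_i}{u-a_i}.$$

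For $r$ in block $i$, let $x'_r$ be the sum of the $\Omega_{r'r}$ over $r'=0$ and all $r'$ in earlier blocks. If $r$ is first in its block then $x'_r=x_r$. By invariance under the Young subgroup, $\pi x'_r=a_i\pi$ for every $r$ in block $i$.

Since $\Omega_{r*}$ is a flip, $\Omega_{r*}\Xi_{i-1}=x'_r\Omega_{r*}$. Hence

$$R_i\,(u-\Xi_{i-1})=u-\Xi_i+\sum_{r\in\text{block }i}\frac{x'_r-a_i}{u-a_i}\,\Omega_{r*}.$$

These $x'_r$ commute with $R_{i+1},\dots,R_q$, so $\pi R_q\cdots R_{i+1}$ kills the last sum. Applying this for $i=1,\dots,q$ gives

$$\pi R_q\cdots R_1(u-\Omega_{0*})=\pi\,(u-\Xi_q)=(u-\Omega)\,\pi .$$

Now adjoin $\ell$ extra copies of $V$, and use this identity on the $r$th copy with parameter $u+r-1$. Operators on disjoint sets of factors commute. So

$$\gamma(u)\,D_L(u)\,\pi=\pi\,D_{Y_q}(u-a_q)\cdots D_{Y_1}(u-a_1)\,D_A(u),$$

where $\gamma(u)=\prod_{i,r}(u+r-1-a_i)$. Multiply on the left by $\mathsf e_\ell$. By Lemma 4.1(1), the same identity holds with each $D$ replaced by $C$. Inverting the operators $C$ proves the lemma. ∎

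The next result is the main step of the proof.

**Theorem 4.4.** *Suppose that $\pi$ is faithful and $B_1=B$. Put $X=Y_2\otimes\dots\otimes Y_q$. Then $\pi$ vanishes on $(\ker z_A)\otimes X$. If $q=1$, then $\ker\pi=\ker z_A$ in $A\otimes Y$.*

*Proof.* Number the factors of $A\otimes Y_1\otimes X\otimes Y$ as $0,1,2,3$. Superscripts indicate the factors on which an operator acts. Let $P$ interchange factors $1$ and $3$, both of which are copies of $Y$. Let $\zeta\in\operatorname{End}_G(X\otimes Y)$ be the leading coefficient of

$$Z_{Y_2}(u-a_2)\cdots Z_{Y_q}(u-a_q),$$

with $\zeta=1$ if $q=1$.

By Lemma 4.1(2), $Z_{Y_1}(u-a)$ is regular at $u=a$, and its value there is a nonzero multiple of $P$. So, up to a nonzero scalar, the product of the leading coefficients on the right side of Lemma 4.3 is

$$\Phi=\pi\,z_A^{03}\,P\,\zeta^{23}.$$

Moving $P$ to the right or to the left gives

$$\Phi=(\pi\,\zeta^{21})\,z_A^{03}\,P, \tag{4.3}$$

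$$\Phi=\pi\,P\,\zeta^{23}\,z_A^{01}. \tag{4.4}$$

We claim that $\Phi\neq0$. Transport the operators $C_{Y_i}(u)$, for $i\geq2$, to $Y_1\otimes X=\mathsf eV^{\otimes k}$. Their coefficients lie in the image of the finite dimensional algebra $\mathsf e\,\Bbbk\Sigma_k\,\mathsf e$. The same is then true of the Laurent coefficients of their inverses. So $\zeta^{21}$ is the action of a nonzero element of $\mathsf e\,\Bbbk\Sigma_k\,\mathsf e$, and faithfulness gives $\pi\zeta^{21}\neq0$.

By Lemma 3.4(4), the associated map $A\to\operatorname{Hom}_\Bbbk(Y_1\otimes X,L)$ is injective. It remains injective after tensoring with $Y$, so its composite with $z_A$ is nonzero. By (4.3), this proves the claim.

Since $\pi$ is surjective, the leading coefficient of the left side of Lemma 4.3 is $z_L\pi$. Hence

$$z_L\,\pi=\kappa\,\Phi\qquad\text{for some }\kappa\in\Bbbk^\times. \tag{4.5}$$

Let $K=\pi((\ker z_A)\otimes X)$, a submodule of $L$. By (4.4) and (4.5), $z_L$ kills $K\otimes Y$. Since $z_L\neq0$ and $L$ is irreducible, $K=0$.

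Finally, let $q=1$ and $y\in\ker\pi$. By (4.4) and (4.5), we have $\pi P(z_A(y)\otimes y')=0$ for all $y'\in Y$. Lemma 3.4(4), applied to $\pi$ in the same way as above, gives $z_A(y)=0$. ∎

## 5. The Pieri Rule

### 5.1. A Single Segment

**Theorem 5.1.** *Let $A=L(\lambda)$, and let $B$ be a segment of length $\ell<p$. There is a nonzero map of type $B$ from $A\otimes V^{\otimes\ell}$ to some object of $\mathcal O_p$ if and only if $\tilde f_B(\lambda)\neq\varnothing$. In that case $\operatorname{im}z_A\cong L(\tilde f_B(\lambda))$, and there is a map of type $B$ onto this supermodule.*

*Proof.* If $S^\ell V=0$, there are no such maps and no paths. So assume $S^\ell V\neq0$.

Suppose a nonzero map of type $B$ exists. Its image is finitely generated, and so has an irreducible quotient $L(\mu)$. We obtain a map of type $B$ onto $L(\mu)$. Theorem 4.4 gives $L(\mu)\cong\operatorname{im}z_A$, and Lemma 4.2 gives $\mu=\lambda^B$.

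By Lemma 3.5, the module $B$ embeds in $J(\mathbf w)$, where $\mathbf w=\mathbf w(\mu/\lambda)$. Dually, $B$ is a quotient of $[w_1]\circ\dots\circ[w_\ell]$. This forces $\mathbf w\equiv(a,\dots,b)$, so $\mu=\tilde f_B(\lambda)$.

Conversely, suppose $\mu=\tilde f_B(\lambda)\neq\varnothing$. By Lemma 4.2 and the universal property of $W(\mu)$, there is a nonzero map $\operatorname{im}z_A\to W(\mu)$. Composing it with $z_A\mathsf e_\ell$ gives a nonzero $\Sigma_\ell$-invariant map $A\otimes V^{\otimes\ell}\to W(\mu)$. Choose a window containing $B$. Then $\mathfrak m(\mu/\lambda)=\{B\}$, so this map has type $B$ by Lemmas 3.5 and 3.3. ∎

### 5.2. Proof of Theorem 2.3

Put $A=L(\lambda)$ and $L=L(\mu)$. Contravariant duality gives

$$\operatorname{Hom}_G(L,A\otimes S^kV)\cong\operatorname{Hom}_G(A\otimes\Gamma^kV,L). \tag{5.1}$$

The weight spaces of $S^kV$ and $\Gamma^kV$ have dimension at most one. So the first two assertions of the theorem follow from Lemma 3.4(2).

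Assume now that $\mu/\lambda$ is supported in $I$. Put

$$\mathcal X=\operatorname{Hom}_G(A\otimes V^{\otimes k},L).$$

Condition (2) says that $\mathcal X$ has a nonzero $\Sigma_k$-invariant vector.

*(2) implies (4).* By Lemmas 3.5 and 3.3, the invariant vector generates a copy of $\mathcal M(\mathfrak m)$ in $\mathcal X$, where $\mathfrak m=\mathfrak m(\mu/\lambda)$. Thus $\mathcal X$ contains a faithful map $\pi$ whose type is the list $(B_1,\dots,B_q)$ of segments of $\mathfrak m$.

We show by induction on $q$ that the existence of a faithful map of type $(B_1,\dots,B_q)$ forces $\mu=\tilde f_{B_q}\cdots\tilde f_{B_1}(\lambda)$. The case $q=0$ is clear. For $q>0$, the adjoint map

$$A\otimes V^{\otimes\ell_1}\to\operatorname{Hom}_\Bbbk(V^{\otimes(k-\ell_1)},L)$$

is nonzero of type $B_1$. By Theorem 5.1, $\lambda^{(1)}=\tilde f_{B_1}(\lambda)$ is a weight and $\operatorname{im}z_A\cong L(\lambda^{(1)})$. By Theorem 4.4,

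$$\pi=\pi'\circ(z_A\mathsf e_{\ell_1}\otimes1)\qquad\text{for some }\pi':L(\lambda^{(1)})\otimes V^{\otimes(k-\ell_1)}\to L.$$

The action of $H_{k-\ell_1}$ is natural, so $\pi'$ has type $(B_2,\dots,B_q)$. If $\pi'g=0$, then $\pi(\mathsf e_{\ell_1}\otimes g)=0$. Hence $\pi'$ is faithful, and the induction hypothesis applies.

*(4) implies (3).* This is immediate.

*(3) implies (2).* Compose the surjections given by Theorem 5.1 for the successive segments of $\mathfrak m$. The result is a nonzero element of $\mathcal X$ of type $(B_1,\dots,B_q)$. It gives a nonzero homomorphism $\mathcal M(\mathfrak m)\to\mathcal X$. The invariant vector generates $\mathcal M(\mathfrak m)$, so its image is nonzero.

*(1) is equivalent to (2).* Let $\mathsf n=\sum_{w\in\Sigma_k}w$. It induces a homomorphism $S^kV\to\Gamma^kV$. The word omits a residue if $p>0$, so every $k_t<p$. On the weight space $\mu-\lambda$, the map $\mathsf n$ is multiplication by $\prod_tk_t!$ in the natural bases, and is therefore bijective. Together with (5.1) and Lemma 3.4(2), this shows that (1) implies (2).

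If (2) holds, take the faithful map $\pi$ constructed above. Then $\pi\mathsf n\neq0$, so $\pi$ is nonzero on $A\otimes\Gamma^kV$. By (5.1), condition (1) holds. ∎

**Corollary 5.2.** *Let $G=GL(n)$ with $n<2p$. Then Theorem 2.3, with all $\sigma_t=-1$, determines the socle of $L(\lambda)\otimes\Lambda^kV$ for every $\lambda$ and every $k$.*

*Proof.* For $k<p$ the theorem applies directly. For $p\leq k\leq n$ we have $n-k<p$, and

$$\operatorname{Hom}_G(L(\mu),L(\lambda)\otimes\Lambda^kV)\cong\operatorname{Hom}_G(L(\mu)\otimes\Lambda^{n-k}V,L(\lambda)\otimes\det).\qquad∎$$

**Remark 5.3.** The window is needed to order the segments linearly in Section 3, and to make the factorials in Lemmas 3.2 and 4.1 invertible. Both can fail once all $p$ residues occur.

## 6. Branching Rules

### 6.1. Restriction to $G'$

For polynomial representations of $GL(n)$, comparisons of the following kind appear in [BK1].

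**Lemma 6.1.** *In the notation of Theorem 2.4, put $k=\sum_t(\mu_t-\lambda_t)$. If $k\geq0$, then*

$$\operatorname{Hom}_{G'}(L'(\lambda'),L(\mu))\cong\operatorname{Hom}_G(L(\lambda)\otimes\Gamma^kV,L(\mu)).$$

*If $k<0$, the left side is zero.*

*Proof.* Call $\nu_N-\mu_N$ the level of a weight $\nu$. All weights of $L(\mu)$ have the same coordinate sum and nonnegative level. So a $G'$-homomorphism from $L'(\lambda')$ lands in level $k$, and it is zero if $k<0$.

Let $Q$ be the upper triangular parabolic subgroup with Levi factor $G'\times GL(1)$. Let $E$ be $L'(\lambda')$, with $GL(1)$ acting by the weight $\mu_N$ and the unipotent radical of $Q$ acting trivially.

Apply to $v_N^{\otimes k}$ the PBW monomials $\prod_{t<N}e_{tN}^{(d_t)}$, where $d_t\leq1$ if $v_t$ is odd. Those with $\sum_td_t\leq k$ give a basis of $\Gamma^kV$, and the others give zero. Therefore $E\otimes\Gamma^kV$ is the quotient of

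$$\operatorname{Dist}(Q)\otimes_{\operatorname{Dist}(G'\times GL(1))}(E\otimes v_N^{\otimes k})$$

by its part of negative level. Every homomorphism to $L(\mu)$ kills that part.

Put $M=\operatorname{Dist}(G)\otimes_{\operatorname{Dist}(Q)}E$. Frobenius reciprocity and the tensor identity give

$$\operatorname{Hom}_{G'}(L'(\lambda'),L(\mu))\cong\operatorname{Hom}_Q(E\otimes\Gamma^kV,L(\mu))\cong\operatorname{Hom}_G(M\otimes\Gamma^kV,L(\mu)).$$

The level zero part of $M$ is $E$, which is irreducible over the Levi factor and generates $M$. So the kernel $K$ of $M\to L(\lambda)$ lies in positive levels. The same is true of $K\otimes\Gamma^kV$, which therefore has no vector of weight $\mu$. Every homomorphism $M\otimes\Gamma^kV\to L(\mu)$ thus factors through $L(\lambda)\otimes\Gamma^kV$. ∎

Theorem 2.4 follows from Lemma 6.1, formula (5.1) and Theorem 2.3. In Example 2.2, it shows that $L'(3,3,1)$ embeds in the second level of $L(5,3,1,0)$.

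### 6.2. Symmetric Groups

Let $p>2$. For a $p$-restricted partition $\lambda$ of $d$, let $D_\lambda$ be the irreducible $\Bbbk\Sigma_d$-module obtained from $L(\lambda)$ by the Schur functor [G, Chapter 6].

**Corollary 6.2.** *Let $\lambda$ and $\mu$ be $p$-restricted partitions of $d$ and $d+k$, regarded as weights of $GL(n)$ with $n\geq d+k$. Then*

$$\operatorname{Hom}_{\Sigma_d\times\Sigma_k}(D_\lambda\boxtimes\mathbf 1,\,D_\mu)$$

*has dimension at most one, and it vanishes unless $\lambda\subseteq\mu$. Suppose $\mu/\lambda$ is supported in a window, as is automatic when $k<p$. Then this space is nonzero if and only if $\mu=\tilde f_{\mathfrak m(\mu/\lambda)}(\lambda)$, computed with all $\sigma_t=1$. The same holds for the sign module in place of $\mathbf 1$, with all $\sigma_t=-1$.*

*Proof.* Let $\mathcal S$ be the Schur algebra of degree $d+k$, and let $f$ be the idempotent defining the Schur functor, so that $\mathcal Sf\cong V^{\otimes(d+k)}$. Put $M=L(\lambda)\otimes S^kV$. Then $fM$ is the module induced from $D_\lambda\boxtimes\mathbf 1$.

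Since $\lambda$ is restricted, $L(\lambda)$ is a quotient of $V^{\otimes d}$, and so $M$ is a quotient of $\mathcal Sf$. The natural map $\mathcal Sf\otimes_{f\mathcal Sf}fM\to M$ is therefore surjective. Its kernel is annihilated by $f$, and $fL(\mu)\neq0$, so every homomorphism to $L(\mu)$ kills that kernel. Hence

$$\operatorname{Hom}_G(M,L(\mu))\cong\operatorname{Hom}_{\Sigma_{d+k}}(fM,D_\mu).$$

Now apply Frobenius reciprocity and Theorem 2.3. For the sign module, use $\Lambda^kV$ in place of $S^kV$. ∎
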